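\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{One-Bit Precoding in Massive MIMO:\\ Asymptotic Capacity Analysis and Optimal Precoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the asymptotic sum capacity of a downlink massive MIMO system with one-bit digital-to-analog converters, under Rayleigh fading known at the base station only. No restriction is placed on the precoder, the code or the decoders. When the numbers of antennas and users grow in proportion, we show that the capacity per user is a one-parameter maximization of the Wills functional of the noiseless receive constellation, and we evaluate it by a variational formula. The formula is exact for independent fading known in advance. For block fading known causally, it is an upper bound for every coherence length and is attained as that length grows. The converse rests on a Gaussian extremal inequality for a single-user model. We also give a precoder that achieves the capacity. As a consequence, the $2/\pi$ power loss of one-bit transmission cannot be avoided, while the quantization noise that limits linear one-bit precoding can be removed entirely when the antenna-user ratio is large.
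\end{abstract}

\section{Introduction}
One-bit digital-to-analog converters (DACs) greatly reduce the cost and the power consumption of a massive multiple-input multiple-output (MIMO) base station (BS). In return, each antenna can emit only four values. The basic question about this architecture is how much data rate is lost.

The existing analyses answer this question for particular precoders. Linear one-bit precoders, which quantize the output of a linear map, were studied through the Bussgang decomposition in \cite{SQUID,MFrate,ZF}. Wu, Ma, Liu and Swindlehurst \cite{WMLS,WMLS2} derived their asymptotic symbol error probability rigorously and found the best member of a large class. Nonlinear precoders perform much better. Those that quantize the solution of a convex relaxation were analyzed in \cite{WMLC}, and least-squares precoders were studied by the non-rigorous replica method in \cite{LSE}.

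These works do not say what the best system can achieve. Under a power constraint the answer is dirty paper coding \cite{WSS}, but the converse relies on the optimality of Gaussian inputs. Capacity results for one-bit transmitters, such as \cite{Gao,Nam}, concern point-to-point links. The one-bit downlink is a non-degraded broadcast channel with a finite input alphabet. No capacity formula is known for such channels in general, and Marton's inner bound \cite{Marton} can be strictly suboptimal for them \cite{HLL}. To the best of our knowledge, the capacity of the one-bit downlink has not been identified before, even heuristically.

In this paper, we find its sum capacity in the large system limit of \cite{WMLS}. We show that the capacity is governed by one geometric quantity, the Wills functional \cite{Mourtada} of the set of noiseless received vectors. We evaluate this quantity, give a coding scheme that attains the resulting rate, and prove a matching converse.

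Our analysis uses tools from spin glass theory: the synchronization of overlaps \cite{Potts,Vector}, Mourrat's idea of enforcing it at a maximizer \cite{Mourrat}, the cavity method \cite{ASS,Talagrand}, and a concavity theorem of Chen, Issa and Mourrat \cite{CIM}. The closest mathematical results are the recent formulas for the free energy of the Ising perceptron \cite{OpenAI,FuSohn,CM}. In our language, they treat one channel use of a real channel with a fixed objective. Our variational formula has the same form, and Propositions~\ref{P:dec} and \ref{P:low} follow the same general scheme. A capacity theorem requires in addition a bound that is uniform in the code length, and an optimization over all codes. These are provided by Propositions~\ref{P:gauss}, \ref{P:dec} and \ref{P:rep}.

\section{System Model and Problem Formulation}\label{S:model}
An $N$-antenna BS sends independent messages to $K$ single-antenna users. At time $t=1,\dots,T$, the users receive
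\[
\by_t=\bH_t\bx_t+\mathbf n_t,\qquad \bx_t\in\X^N,\quad \X=\{(\pm1\pm\mathrm j)/\sqrt2\}.
\]
As in \cite{WMLS}, the entries of $\bH_t\in\C^{K\times N}$ are i.i.d.\ $\mathcal{CN}(0,1/N)$, and the noise is i.i.d.\ $\mathcal{CN}(0,\sigma^2)$ with $\sigma>0$. The BS has perfect channel state information (CSI). Each user decodes from its own received sequence alone, so any downlink pilots are part of the code. We consider two fading models.
\begin{itemize}
\item \emph{Block fading with causal CSI.} The channel is constant on blocks of $L$ uses and independent across blocks. The signal $\bx_t$ is any function of the messages and of $\bH_1,\dots,\bH_t$.
\item \emph{Independent fading with noncausal CSI.} The $\bH_t$ are independent, and $\bx_t$ is any function of the messages and of $\bH_1,\dots,\bH_T$. This describes coding across parallel channels.
\end{itemize}
The sum capacity is the supremum of the sum rates, in nats per channel use, that are achievable with vanishing error probability as $T\to\infty$ for fixed $N$ and $K$. We denote it by $C^{(L)}_{N,K}$ in the first model and by $C^{\rm nc}_{N,K}$ in the second. We analyze these capacities as $N,K\to\infty$ with $N/K\to\gamma\in(0,\infty)$ in Section~\ref{S:an}, and describe the optimal precoder in Section~\ref{S:opt}.

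We write $\bz_k$ for the noiseless received sequence of user $k$. We will use that $\|\bH\bx\|^2\le N\|\bH\|^2$ and that $\frac NK\E\|\bH\|^2\to(1+\sqrt\gamma)^2$. For $A\succeq0$, $\nu_A$ is the law (or density) $\mathcal{CN}(0,A)$ and $P_A$ is convolution with $\nu_A$. A $d\times d$ matrix acts on $(\C^d)^n$ componentwise. Finally, $\nu_*(y)=\pi^{-1}(1+|y|^2)^{-2}$ is a heavy-tailed density on $\C$.

\section{Asymptotic Capacity Analysis}\label{S:an}
We state the main result in Section~\ref{S:main} and prove it in Section~\ref{S:proof}.

\subsection{Main Result}\label{S:main}
The \emph{Wills functional} of a finite set $\mathcal S\subset\C^d$ is
\[
W(\mathcal S)=\pi^{-d}\int_{\C^d}e^{-\dist(\bu,\mathcal S)^2}d\bu .
\]
It lies between $1$ and $|\mathcal S|$, and it is unchanged by isometric embeddings. It is an effective count of the points of $\mathcal S$ that can be told apart in unit noise. Put
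\[
w_{N,K}(\theta)=\frac1K\,\E\log W\big(\sqrt\theta\,\bH\X^N\big).
\]

To describe the limit, let $m_l=l/(r+1)$. A \emph{path} is a function $p$ on $[0,1)$ that, for some $r\ge1$, takes values $0\le p_0\le\dots\le p_r$ on the cells $[m_l,m_{l+1})$. With $p_{-1}=0$ and independent $g_l\sim\mathcal N(0,1)$, let $Y_r=\log2\cosh(\sum_{l=0}^r\sqrt{p_l-p_{l-1}}\,g_l)$ and
\begin{equation}\label{e:rec}
Y_{l-1}=m_l^{-1}\log\E_l\,e^{m_lY_l},\qquad l=r,\dots,1,
\end{equation}
where $\E_l$ averages over $g_l$. Put $\psi(p)=\E Y_0-p_r/2$. For an integer $\beta\ge2$ and a path $q\le1$, let $\zeta(s)=\beta\,\mathrm{Leb}\{m:q(m)\le s\}$ and
\begin{equation}\label{e:SV}
S(q)=\sup_{p}\Big\{\psi(p)+\frac12\int_0^1pq\Big\},\qquad
V_{\beta,q}(\theta)=\int_0^1\frac{\theta\,(\zeta(s)-1)_+}{1+\theta\int_s^1\zeta}\,ds .
\end{equation}

\begin{theorem}\label{T:main}
Consider the system in Section~\ref{S:model}, and let $N,K\to\infty$ with $N/K\to\gamma$. For every $\theta>0$,
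\begin{equation}\label{e:w}
w_{N,K}(\theta)\to w(\theta):=\inf_{\beta,q}\Big\{V_{\beta,q}(\theta)+\frac{2\gamma}\beta S(q)\Big\}.
\end{equation}
Define
\begin{equation}\label{e:C}
\overline C=\max_{\theta>0}\,\{w(\theta)-\sigma^2\theta\}.
\end{equation}
\begin{enumerate}
\item[(a)] For independent fading with noncausal CSI, $\lim C^{\rm nc}_{N,K}/K=\overline C$.
\item[(b)] For block fading with causal CSI, there is $c=c(\gamma,\sigma)$ such that, for every $L\ge1$,
\[
\overline C-cL^{-1/6}\le\liminf\frac{C^{(L)}_{N,K}}K\le\limsup\frac{C^{(L)}_{N,K}}K\le\overline C .
\]
\end{enumerate}
\end{theorem}

The function $w$ does not depend on the noise, so one curve gives the capacity at every signal-to-noise ratio (SNR). The upper bound covers all linear and symbol-level precoders, and also vector perturbation, noise shaping in time and downlink training. Closed-form consequences are given in Section~\ref{S:comp}. We remark that the converse uses the assumption that the users are given no CSI, and that $L$ is fixed in (b) while $N$ and $K$ grow.

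\subsection{Proof of Theorem \ref{T:main}}\label{S:proof}
Achievability is Theorem~\ref{T:ach}, whose proof is independent of this subsection. The rest of the proof has four main steps. Proposition~\ref{P:gauss} shows that Gaussian decoding metrics are optimal in a single-user model. Proposition~\ref{P:dec} reduces codes of any length to that model. Proposition~\ref{P:low} shows that the resulting bound is met by the Wills functional. Proposition~\ref{P:rep} treats block fading by replacing the users, a group at a time, with Gaussian ones.

\subsubsection{Single-User Model}
A \emph{profile} on $\C^d$ is a pair of step functions on $[0,1]$: a nondecreasing $\zeta(s)\in[0,\beta]$ and a $d\times d$ matrix $\Delta(s)\succeq0$. Let $s_1\in[0,1]$ be such that $\zeta\le1$ before $s_1$ and $\zeta>1$ after it. For a function $\varphi$ on $(\C^d)^n$, put $\Phi_1=\varphi$ and
\[
\Phi_s=\zeta^{-1}\log P_{(s'-s)\Delta}\,e^{\zeta\Phi_{s'}}\quad\text{whenever $\zeta,\Delta$ are constant on }(s,s'),
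\]
read as $P_{(s'-s)\Delta}\Phi_{s'}$ if $\zeta=0$. Define $\Lambda[\varphi]=\Phi_0(0)$. By Jensen's inequality, it is nondecreasing in $\zeta$. For $\Theta\succeq0$, let
\[
Q=\int_0^1\Delta,\quad D(s)=\int_s^1\zeta\Delta,\quad\kappa(s)=\Theta(I+D(s)\Theta)^{-1},\quad V(\Theta)=\int_{s_1}^1(\zeta-1)\tr(\kappa\Delta).
\]
Since $\int_s^1\zeta\tr(\kappa\Delta)=\log\det(I+D(s)\Theta)$, the function $V(\Theta)-\sigma^2\tr\Theta$ has a maximizer, which is bounded in terms of $d,\beta,\sigma$ and $\tr Q$.

A path $q\le1$ defines the scalar profile with $\zeta$ as in \eqref{e:SV} and $\Delta=1$; then $V=V_{\beta,q}$. A \emph{matrix path} $0\preceq q_0\preceq\dots\preceq q_r=Q$ defines the profile with $\zeta=\beta m_l$ and $\Delta=(r+1)(q_l-q_{l-1})$ on $[m_l,m_{l+1})$. For scalar paths with $q_r=1$, the two profiles give the same $\Lambda$ and $V$, by a change of time.

The next inequality is the reason for the form of \eqref{e:C}. Its proof is a semigroup argument of the kind used for hypercontractivity \cite{BGL}.

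\begin{proposition}[Gaussian Extremality]\label{P:gauss}
Given a profile, let $\Theta\succeq0$ maximize $V(\Theta)-\sigma^2\tr\Theta$. There is a matrix $v$ with $\sigma^2I+Q/\beta\preceq v\preceq\sigma^2I+\beta Q$ such that, for every $n$ and every $F>0$ on $(\C^d)^n$ with $\log F$ bounded,
\[
\Lambda[P_{\sigma^2I}\log F]\le\log\int F\,d\nu_v^{\otimes n}+n\big(V(\Theta)-\sigma^2\tr\Theta\big).
\]
\end{proposition}
\begin{proof}
Let $B(s)=I+D(s)\Theta$ and, for $s\ge s_1$,
\[
a(s)=B(s)\Big[\int_{s_1}^s(\zeta-1)B^{-1}\Delta B^{-\mathsf H}\Big]B(s)^{\mathsf H}\succeq0 .
\]
Differentiation gives
\begin{equation}\label{e:ode}
\dot\kappa=\zeta\kappa\Delta\kappa,\qquad\dot a=(\zeta-1)\Delta-\zeta(\Delta\kappa a+a\kappa\Delta),\qquad\nabla V(\Theta)=a(1).
\end{equation}
By the optimality of $\Theta$, the matrix $a_0=\sigma^2I-a(1)$ satisfies $a_0\succeq0$ and $\tr(a_0\Theta)=0$. By \eqref{e:ode}, $\frac d{ds}\tr(a\kappa)=(\zeta-1)\tr(\kappa\Delta)-\zeta\tr(\Delta\kappa a\kappa)$. Hence
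\begin{equation}\label{e:val}
\int_{s_1}^1\zeta\tr(\Delta\kappa a\kappa)=V(\Theta)-\sigma^2\tr\Theta .
\end{equation}
Take $v=\int_0^{s_1}\Delta+D(s_1)+a_0$. Since $\frac d{ds}(B^{-1}D)=-\zeta B^{-1}\Delta B^{-\mathsf H}$ and $B^{-1}D\preceq D$, we have $a(1)\preceq(1-1/\beta)D(s_1)$. This gives the bounds on $v$.

By mollification, we may assume that $F$ has bounded derivatives. Let
\[
f_s=\log P_{D(s)+a_0}F,\qquad G_s=P_{a(s)}f_s,\qquad M=-\tfrac12\nabla^2G_s .
\]
We regard all matrices as real operators on $\mathbb R^{2dn}$, with trace $\Tr$. For complex $d\times d$ matrices, $\Tr=2n\re\tr$. The heat equation gives
\[
\mathcal E:=\partial_sG+\tfrac14\Tr(\Delta\nabla^2G)+\tfrac\zeta4\nabla G^{\mathsf T}\Delta\nabla G
=-\tfrac12\Tr\big[(\dot a+(1-\zeta)\Delta)M\big]-\tfrac\zeta4\Tr\big[\Delta\Cov(\nabla f_s)\big],
\]
where the covariance is taken over the Gaussian vector in $P_{a(s)}$. This vector has real covariance $a/2$. Projecting $\nabla f_s$ onto linear functions of it gives $\Cov(\nabla f_s)\succeq2MaM$. With \eqref{e:ode},
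\[
\mathcal E\le\tfrac\zeta2\Tr\big[\Delta(\kappa aM+Ma\kappa-MaM)\big]\le\tfrac\zeta2\Tr(\Delta\kappa a\kappa)=n\zeta\tr(\Delta\kappa a\kappa),
\]
because $(M-\kappa)a(M-\kappa)\succeq0$. Thus, with $\tilde G_s=G_s+n\int_s^1\zeta\tr(\Delta\kappa a\kappa)$, we have $(\partial_s+\frac14\Tr\Delta\nabla^2)e^{\zeta\tilde G}\le0$ on each interval where the profile is constant. By Jensen's inequality, $\tilde G_1\ge P_{\sigma^2I}\log F=\Phi_1$. Going backwards through the intervals, we get $\Phi_{s_1}\le\tilde G_{s_1}$.

Finally, $\zeta\le1$ before $s_1$, so $e^{\Phi_0(0)}\le P_{\int_0^{s_1}\Delta}\,e^{\Phi_{s_1}}(0)$. Since $a(s_1)=0$, the claim follows from \eqref{e:val}.
\end{proof}

The value $V(\Theta)$ is reached by the following \emph{Gaussian user}. Let $u$ be uniform on a centered ball of volume $\pi^db$ in $\C^d$, let $\delta>0$, and put
\[
\ell_\Theta(u,z)=\log\big(b\,e^{-\|u-\Theta^{1/2}z\|^2}+\delta\big).
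\]
This function and its derivatives are bounded. Define $\Lambda^u$ like $\Lambda$, with the extra step $\Phi\mapsto\log\E_ue^{\Phi}$ at time $s_1$.

\begin{lemma}\label{L:user}
(i) If $b$ is large enough in terms of $d,\beta,\delta$ and of bounds on $\Theta$ and $Q$, then $\Lambda^u[\ell_\Theta]\ge V(\Theta)-\delta$.

(ii) For a finite set $\mathcal S\subset(\C^d)^K$ and independent $u_1,\dots,u_K$,
\[
\log\E_u\max_{z\in\mathcal S}e^{\sum_k\ell_{\Theta_k}(u_k,z_k)}\le\log W\big(\{(\Theta_k^{1/2}z_k)_k:z\in\mathcal S\}\big)+K\delta .
\]
\end{lemma}
\begin{proof}
(i) Drop $\delta$ from $\ell_\Theta$, and let $\Sigma=I+\Theta^{1/2}D(s_1)\Theta^{1/2}$. The recursion down to $s_1$ consists of Gaussian integrals and yields $\log b-\|\Sigma^{-1/2}(u-\Theta^{1/2}z)\|^2-\int_{s_1}^1\tr(\kappa\Delta)$. As $\log\det\Sigma=\int_{s_1}^1\zeta\tr(\kappa\Delta)$, the step in $u$ yields $V(\Theta)$ plus the logarithm of the $\mathcal{CN}(\Theta^{1/2}z,\Sigma)$-measure of the ball. The remaining steps give at least the Gaussian mean of this function of $z$. That mean increases to $V(\Theta)$ as $b\to\infty$, uniformly in the parameters by Dini's theorem.

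(ii) Expand the product over $k$. The term that contains $\delta$ for exactly the indices in $I$ contributes at most $\delta^{|I|}$ times the Wills functional of a coordinate projection. Projection does not increase $W$: fix the nearest point and integrate out the dropped coordinates. The sum is therefore at most $(1+\delta)^KW$.
\end{proof}

\subsubsection{Cascades and Interpolation}
Fix $r$ with $r+1$ a multiple of $\beta$. Let $(\omega_\alpha)_{\alpha\in\mathbb N^r}$ be the weights of the Ruelle probability cascade with parameters $m_1,\dots,m_r$. The indices $\alpha$ are the leaves of a tree of depth $r$. The vertices carry independent \emph{marks}, identically distributed at each depth. Channel matrices are part of the mark of the root. The following facts are standard; see \cite[Ch.~2--4]{Panchenko} and \cite{PT}.

\begin{lemma}\label{L:rpc}
Let $Y_r(\alpha)$ be a fixed function of the marks on the way to $\alpha$, with finite exponential moments. Define $Y_l$ by \eqref{e:rec}, where $\E_l$ averages over the mark at depth $l$. Given the root mark, $\log\sum_\alpha\omega_\alpha e^{Y_r(\alpha)}$ has mean $Y_0$ and a variance bounded in terms of $r$ only. If $\alpha^1,\alpha^2$ are drawn with weights proportional to $\omega_\alpha e^{Y_r(\alpha)}$, the depth $l$ of their last common ancestor is uniform on $\{0,\dots,r\}$. Given $l$, their marks are two copies of the chain with transition densities $e^{m_i(Y_i-Y_{i-1})}$, equal up to depth $l$ and conditionally independent afterwards.
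\end{lemma}

A \emph{tree field} with path $q$ is a centered Gaussian field on the leaves with covariance $q_l$, built as a sum of marks. Complex fields are circularly symmetric. Lemma~\ref{L:rpc} has three consequences.
\begin{itemize}
\item[(C1)] If $Y_r$ is a sum of functions of independent families of marks, then $\E Y_0$ is additive. Given $l$, the families are independent, each with the law it would have alone.
\item[(C2)] For a vector function $f$ of the marks, $\E[f(\alpha^1)f(\alpha^2)^{\mathsf H}\mid l]$ is positive semidefinite and nondecreasing in $l$, being the second moment of a martingale.
\item[(C3)] If $z$ consists of independent tree fields with a matrix path $q$, and $Y_r=\beta\varphi(z)$, then $\E Y_0=\beta\Lambda[\varphi]$. If $Y_r=\beta\ell_\Theta(u,z)$, with $u$ a mark at depth $(r+1)/\beta$, then $\E Y_0=\beta\Lambda^u[\ell_\Theta]$.
\end{itemize}

A \emph{system} is a Gibbs measure with weights $\omega_\alpha e^{\mathcal H}/Z$ on configurations $(\alpha,\bX)$, possibly with further finite variables. Here $\bX\in\X^{N\times d}$ has a fixed value of $Q=\bX^{\mathsf T}\overline\bX/N$, and $\mathcal H$ depends on $\alpha$ through its marks. We write $\la\cdot\ra$ for the average over independent samples from this measure. For two samples, the \emph{overlap} is $R_{12}=(\bX^1)^{\mathsf T}\overline{\bX^2}/N$. It is the covariance of the two signals that a user would receive. By (C2), $\bar q_l=\E[R_{12}\mid l]$ satisfies $0\preceq\bar q_0\preceq\dots\preceq\bar q_r\preceq Q$. Let $\hat q$ be $\bar q$ with $\bar q_r$ replaced by $Q$.

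We add a small perturbation to every system. Let $\mathbf R_{12}$ be the block diagonal matrix formed by the real $2d\times2d$ form of $R_{12}$ and the number $l/r$. Let $c_1,c_2,\dots$ list the finite products of the forms $\lambda^{\mathsf T}\mathbf R_{12}^{\circ i}\lambda$, where $\circ i$ is an entrywise power and $\lambda$ is rational with $\|\lambda\|_1\le1$. Order them so that $c_j$ has degree at most $j$. Let $\xi_j$ be independent Gaussian fields with covariances $c_j$, built as sums of marks. For $\rho\in[1,2]^{\mathbb N}$, we add $N^{3/8}\sum_j2^{-j}\rho_j\xi_j$ to $\mathcal H$ and put
\[
\mathcal F(\rho)=\E\log Z-16N^{3/4}\sum_j4^{-j}(\rho_j-\tfrac32)^2 .
\]
This differs from the unperturbed $\E\log Z$ by $O(N^{3/4})$. In each system below, $Y_0$ is an $O(\sqrt N)$-Lipschitz function of standard Gaussian root marks. Gaussian concentration and Lemma~\ref{L:rpc} then give
\begin{equation}\label{e:conc}
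\sup_\rho\E|\log Z-\E\log Z|=O(\sqrt N).
\end{equation}

\begin{lemma}\label{L:sync}
Fix $r$ and $d$. Along any sequence of systems satisfying \eqref{e:conc}, with $\rho$ a maximizer of $\mathcal F$,
\[
\E\la\|R_{12}-\bar q_l\|_F^2\ra\le\E\la\|R_{12}-\hat q_l\|_F^2\ra\le2d^2/r+o(1).
\]
\end{lemma}
\begin{proof}
We follow the idea of \cite{Mourrat}. Integration by parts gives $|\partial_{\rho_j}\E\log Z|\le4^{1-j}N^{3/4}$, so $|\rho_j-\frac32|\le\frac18$ at a maximizer. There, the second difference of $\E\log Z$ in $\rho_j$ with step $h\le\frac14$ is at most $32N^{3/4}h^2$. Letting $h\to0$ gives $\E\la(\xi_j-\la\xi_j\ra)^2\ra=O(1)$. Since $\log Z$ is convex in $\rho_j$, \eqref{e:conc} gives
\[
\E|\partial_{\rho_j}\log Z-\partial_{\rho_j}\E\log Z|=O(N^{3/4}h+\sqrt N/h).
\]
Taking $h=N^{-1/8}$, we get $\E\la|\xi_j-\E\la\xi_j\ra|\ra=O(N^{1/4})=o(N^{3/8})$. By integration by parts, every subsequential limit in law of the array $(\mathbf R_{ii'})$ then satisfies the Ghirlanda--Guerra identities
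\[
n\,\E[f\,c_j(\mathbf R_{1,n+1})]=\E f\;\E c_j(\mathbf R_{12})+\sum_{i=2}^n\E[f\,c_j(\mathbf R_{1i})]
\]
for all $j$, all $n$ and all bounded functions $f$ of $(\mathbf R_{ii'})_{i,i'\le n}$.

Panchenko's synchronization theorem (\cite[Sec.~6]{Potts}, \cite{Vector}) applies to exchangeable Gram arrays of blocks with constant diagonal that satisfy these identities. It states that $\mathbf R_{12}$ is almost surely symmetric positive semidefinite and is a nondecreasing function of its trace. Hence the values of $R_{12}$ are totally ordered, consistently with $l$. The values of $\tr R_{12}$ for the different $l$ lie in intervals of $[0,d]$ with disjoint interiors. For each $l$, the Frobenius diameter of the values of $R_{12}$ is at most the length of the interval. So the mean conditional variance is at most $d^2/(r+1)$. Passing from $\bar q$ to $\hat q$ adds at most the same amount.
\end{proof}

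As the lemma holds along every sequence, its $o(1)$ is uniform over systems with a common constant in \eqref{e:conc}.

Suppose now that $\mathcal H$ contains terms $\beta\varphi_k(z_k)$ and a real Gaussian term, where the $z_k$ are independent complex Gaussian fields. Let their covariances $\Sigma_k$, and the covariance $\Sigma_0$ of the real term, be affine in $\tau$ with diagonals that do not depend on $\tau$. Write $a_k^i=\beta(\partial_{\re}+\mathrm j\,\partial_{\operatorname{Im}})\varphi_k$ at sample $i$, and
\[
\Gamma_{12}=\dot\Sigma_0+\tfrac12\sum_k\re\big[(a_k^1)^{\mathsf H}\dot\Sigma_k\,a_k^2\big].
\]
For a function $f$ of two samples, Gaussian integration by parts gives (cf.\ \cite[Ch.~2]{Talagrand})
\begin{align}
\partial_\tau\E\log Z&=-\tfrac12\E\la\Gamma_{12}\ra,\label{e:d1}\\
\partial_\tau\E\la f\ra&=\E\la f\,(\Gamma_{12}-2\Gamma_{13}-2\Gamma_{23}+3\Gamma_{34})\ra+\textstyle\sum_k\mathcal R_k .\label{e:d2}
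\end{align}
Here $\mathcal R_k$ is a sum of boundedly many averages, each of a product of $\dot\Sigma_k$, a first or second derivative of $f$ in $z_k$, and at most one factor $a_k$.

To \emph{detach} a bounded number of users, we replace their signals $z$ by $\sqrt\tau z+\sqrt{1-\tau}\,\hat z$ and move $\tau$ from $1$ to $0$. Here $\hat z$ consists of independent tree fields with a matrix path $q$, $q_r=Q$.

\begin{lemma}\label{L:det}
Let the terms of the detached users have bounded derivatives. If $\E\la\|R_{12}-q_l\|_F^2\ra\le\epsilon^2$ at $\tau=0$ or at $\tau=1$, then it is at most $C\epsilon^2$ for all $\tau$. Moreover, $\E\log Z$ changes by at most $C\epsilon$, and so does $\E\la f\ra$ if $f$ and its first two derivatives are bounded. The constant $C$ does not depend on $r$ or $N$.
\end{lemma}
\begin{proof}
Both $\dot\Sigma_k$ and $\Gamma_{12}$ are $O(\|R_{12}-q_l\|_F)$, and in particular bounded. Apply \eqref{e:d2} to $\|R_{12}-q_l\|_F^2$ and use Gronwall's inequality. The other claims then follow from \eqref{e:d1} and \eqref{e:d2}.
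\end{proof}

\subsubsection{Decoupling of Long Codes}
In this part and the next, $d=1$ and $J_{12}=\frac1{4N}\sum_{k\le K}\overline{a_k^1}\,a_k^2$. Capacity is defined with $T\to\infty$ first, so it is essential that the following estimate be uniform in $T$.

\begin{proposition}[Decoupling]\label{P:dec}
Fix $\beta$, a path $q\le1$ with $S(q)<\infty$, and $c_0$. Let $\bH_1,\dots,\bH_T$ be independent. Let $\varphi_1,\dots,\varphi_K$ be smooth functions on $\C^T$ with bounded derivatives, whose oscillation and gradient in each single coordinate are at most $c_0$. Then
\[
\E\max_{\bx_1,\dots,\bx_T}\sum_k\varphi_k(\bz_k)\le\sum_k\Lambda[\varphi_k]+T\Big(\frac{2N}\beta S(q)+o(N)\Big),
\]
where $\Lambda$ belongs to the profile of $(\beta,q)$, and $o(N)$ is uniform in $T$ and in the $\varphi_k$.
\end{proposition}
\begin{proof}
Take a large $r$ such that $q$ is constant on the cells, and let $\tilde q$ be $q$ with $q_r$ replaced by $1$. Let
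\[
A_t=\E\log\sum_\alpha\omega_\alpha\sum_{\bx_{t+1},\dots,\bx_T}e^{\beta\sum_k\varphi_k(\bz_k)},
\]
where the first $t$ coordinates of each $\bz_k$ are replaced by independent tree fields with path $\tilde q$. Then $A_0/\beta$ is at least the left side of the claim. Also $A_T\le\beta\sum_k\Lambda[\varphi_k]$, by (C1), (C3) and monotonicity in $\zeta$. It suffices to prove
\begin{equation}\label{e:step}
A_{t-1}\le A_t+2NS(q)+N(Cr^{-1/2}+o(1)),
\end{equation}
with $C$ independent of $r$.

We prove \eqref{e:step} conditionally on $\bH_{t+1},\dots,\bH_T$ and on the root marks of the first $t-1$ coordinates. Only root marks of time $t$ then remain random. Since the variance bound in Lemma~\ref{L:rpc} does not depend on $Y_r$, \eqref{e:conc} will hold uniformly in $T$.

In $A_{t-1}$, replace coordinate $t$ of $\bz_k$ by $\sqrt\tau(\bH_t\bx_t)_k+\sqrt{1-\tau}\,\hat z_k$, where $\hat z_k$ is a tree field with path $\tilde q$. Add $\sum_{i\le2N}\eta_i(\alpha)\varepsilon_i$ to the exponent, where the $\varepsilon_i$ are the $2N$ signs of $\bx_t$ and the $\eta_i$ are independent real tree fields with a path $p$ on the same cells. Perturb this system with $\bX=\bx_t$, and put
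\[
f(\tau,p,\rho)=\mathcal F(\rho)-Np_r+N\int pq-Np_r/r,\qquad f^*(\tau)=\max_{p,\rho}f(\tau,p,\rho).
\]
Taking $p=0$ gives $f^*(1)\ge A_{t-1}-o(N)$. By (C1),
\[
f(0,p,\rho)=A_t+2N\Big(\psi(p)+\frac12\int pq\Big)-Np_r/r+o(N),
\]
so $f^*(0)\le A_t+2NS(q)+o(N)$. Changing $\tau$ changes $f$ by at most $\beta c_0K$. Hence the maximizers satisfy $p_r\le Cr$, and \eqref{e:conc} holds at them.

The function $f^*$ is Lipschitz, and its derivative, where it exists, equals $\partial_\tau f$ at a maximizer. At that maximizer, increasing $p_i,\dots,p_r$ by the same amount cannot increase $f$. The added field has covariance $2Np_l\re R_{12}$, so integration by parts turns this condition into $\frac1{r+1}\sum_{l\ge i}(q_l-\bar q_l)\le\frac1r$. Thus
\begin{equation}\label{e:foc}
\frac1{r+1}\sum_{l\ge i}(\tilde q_l-\bar q_l)\le\frac2r,\qquad0\le i\le r .
\end{equation}
Let $\bar J_l=\E[J_{12}\mid l]$. By \eqref{e:d1}, the boundedness of $J_{12}$ and Lemma~\ref{L:sync},
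\[
\frac{\partial_\tau f}N=-\E\la\re[J_{12}(R_{12}-\tilde q_l)]\ra\le\frac1{r+1}\sum_l\bar J_l(\tilde q_l-\bar q_l)+Cr^{-1/2}+o(1).
\]
By (C2), $0\le\bar J_0\le\dots\le\bar J_r\le C$. Summation by parts and \eqref{e:foc} bound the first term by $2C/r$. Integrating over $\tau$ proves \eqref{e:step}.
\end{proof}

\subsubsection{Asymptotics of the Wills Functional}
We next add antennas and users to the system and compute the gain, following the scheme of \cite{ASS}.

\begin{proposition}[Lower Bound]\label{P:low}
For every $\theta>0$, $\liminf w_{N,K}(\theta)\ge w(\theta)$.
\end{proposition}
\begin{proof}
Fix $\beta$ and $\delta$, and take $b$ as in Lemma~\ref{L:user}. Consider the system with $\mathcal H=\beta\sum_k\ell_\theta(u_k,(\bH\bx)_k)$, where the $u_k$ are marks at depth $(r+1)/\beta$. Let $A_{N,K}=\max_\rho\mathcal F$. By Lemmas~\ref{L:rpc} and \ref{L:user}(ii), for any $r$,
\begin{equation}\label{e:AW}
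\frac{A_{N,K}}\beta=\E\log\E_u\Big(\sum_\bx e^{\mathcal H}\Big)^{1/\beta}+o(N)\le Kw_{N,K}(\theta)+K\delta+\frac N\beta\log4+o(N).
\end{equation}
Since $\ell_\theta$ is bounded, we may take $K=\lfloor N/\gamma\rfloor$ when bounding $A_{N,K}$ from below. Fix $n$, and let $n'=\lfloor(N+n)/\gamma\rfloor-K$. Fix $\rho$ at a maximizer for $(N,K)$, and let $q=\hat q$. Below, $C$ may depend on $n$ but not on $r$ or $N$.

\emph{Step 1: $J_{12}$ is nearly a function of $l$.} Detach users 1 and 2 with the path $q$. By (C1) and (C2), the variables $\overline{a_k^1}a_k^2$, $k=1,2$, are then independent given $l$, with a common mean $\mu_l$ that is nonnegative, nondecreasing and bounded. Apply Lemmas~\ref{L:sync} and \ref{L:det} to $f=(\overline{a_1^1}a_1^2-\mu_l)(a_2^1\overline{a_2^2}-\mu_l)$. In the original system, $|\E\la f\ra|\le Cr^{-1/2}+o(1)$. Put $p_l=K\mu_l/(4N)$. Since the users are exchangeable,
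\begin{equation}\label{e:close}
\E\la|J_{12}-p_l|^2+|R_{12}-q_l|^2\ra\le Cr^{-1/2}+o(1).
\end{equation}

\emph{Step 2: adding $n$ antennas and $n'$ users.} Let $R'_{12}$ be the overlap of the new antennas, and $R^+_{12}=(NR_{12}+nR'_{12})/(N+n)$. Give the signals of the old users the covariance $(1-\tau)R_{12}+\tau R_{12}^+$, and those of the new users $(1-\tau)q_l+\tau R_{12}^+$. Add a real Gaussian term with covariance
\[
2np_l\big[(1-\tau)\re R'_{12}+\tau q_l\big].
\]
All diagonals are constant in $\tau$, since $q_r=1$. Interpolate also between the perturbations for $N$ and $N+n$ antennas. Their covariances and penalties differ by $O(N^{-1/4})$, so this contributes $o(1)$ throughout. By (C1) and (C3), up to $o(1)$,
\[
\mathcal F|_{\tau=0}=A_{N,K}+n'\beta\Lambda^u[\ell_\theta]+2n\psi(p)+np_r,\qquad
\mathcal F|_{\tau=1}\le A_{N+n,K+n'}+np_r-n\int pq .
\]
Moreover,
\[
\Gamma_{12}=2n\re\big[J_{12}(R'_{12}-R_{12})-p_l(R'_{12}-q_l)\big]+O(|R_{12}-q_l|)+o(1),
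\]
so $|\Gamma_{12}|\le C(|J_{12}-p_l|+|R_{12}-q_l|)+o(1)$.

By (C1), \eqref{e:close} holds at $\tau=0$. Apply \eqref{e:d2} to the function in \eqref{e:close}. For an old user, both $\dot\Sigma_k$ and the derivatives of this function are $O(1/N)$, so $\sum_k\mathcal R_k=O(1/N)$. By Gronwall's inequality, \eqref{e:close} holds for all $\tau$. Hence $\E\la|\Gamma_{12}|\ra\le Cr^{-1/4}+o(1)$, and \eqref{e:d1} with Lemma~\ref{L:user}(i) gives
\begin{equation}\label{e:inc}
A_{N+n,K+n'}-A_{N,K}\ge n'\beta\big(V_{\beta,q}(\theta)-\delta\big)+2n\Big(\psi(p)+\frac12\int pq\Big)-Cr^{-1/4}-o(1).
\end{equation}

\emph{Step 3: identifying $S$.} Let $q^p_l=\E[\varepsilon^1\varepsilon^2\mid l]$ for one sign $\varepsilon$ in a real tree field with path $p$. Integration by parts shows that $-q^p/2$ is the $L^2$ gradient of $\psi$ at $p$, also after any refinement of the cells. By \cite[Prop.~2.2]{CIM}, $\psi$ is concave on the cone of paths. (There, the function $p\mapsto\log2-\psi(2p)$ is shown to be convex.) Therefore
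\[
\psi(p)+\frac12\int pq^p=S(q^p).
\]
Apply \eqref{e:d2} to $f=\operatorname{sgn}(q_l-q_l^p)\re R'_{12}$. At $\tau=0$, the conditional mean of $\re R'_{12}$ given $l$ is $q^p_l$. At $\tau=1$ it equals that of $\re R_{12}$, by the symmetry of the antennas. With \eqref{e:close}, this gives $\int|q-q^p|\le Cr^{-1/4}+o(1)$. Since $V_{\beta,q}(\theta)$ is Lipschitz in $q\in L^1$, we may replace $q$ by $q^p$ in \eqref{e:inc}.

As $|n'-n/\gamma|\le1$ and $V_{\beta,q}(\theta)\le\log(1+\beta\theta)$, the increment is at least $\frac{n\beta}\gamma(w(\theta)-\delta)-C'-Cr^{-1/4}-o(1)$, with $C'$ independent of $n$. Sum the increments, and let $N\to\infty$, $r\to\infty$ and $n\to\infty$ in this order. By \eqref{e:AW}, $\liminf w_{N,K}(\theta)\ge w(\theta)-2\delta-\frac\gamma\beta\log4$. Finally, let $\delta\to0$ and $\beta\to\infty$.
\end{proof}

\subsubsection{Block Fading}
Within a fading block, the BS can correlate its signals in time. The next lemma shows that Gaussian users gain nothing from this.

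\begin{lemma}\label{L:sub}
For finite $\mathcal A,\mathcal B\subset\C^d$, $W(\mathcal A+\mathcal B)\le W(\mathcal A)W(\mathcal B)$.
\end{lemma}
\begin{proof}
For $\lambda>1$, let $f(u)=(\sum_{b\in\mathcal B}\nu_I(u-b)^\lambda)^{1/\lambda}$. Then $\log f+\|u\|^2$ is convex. For $a\in\mathcal A$ and $t\in[0,\pi/2]$, put
\[
f_a(u,u')=f(u-a\sin t)\,\nu_I(u'-a\cos t),\qquad\Phi=\Big(\sum_af_a^\lambda\Big)^{1/\lambda},\qquad c_a=(a\cos t,-a\sin t).
\]
Let $[\cdot]$ and $\Cov$ be the mean and the scalar covariance over $a$, with weights proportional to $f_a^\lambda$. Then $\partial_t\Phi=-\Phi\,[c_a\cdot\nabla\log f_a]$, and so
\[
\partial_t\Phi+\operatorname{div}(\Phi[c_a])=(\lambda-1)\,\Phi\Cov(c_a,\nabla\log f_a).
\]
By convexity, the $u$-part of $(c_a-c_{a'})\cdot(\nabla\log f_a-\nabla\log f_{a'})$ is at most $2\sin t\cos t\,\|a-a'\|^2$. The $u'$-part equals the negative of this number. Hence the covariance is nonpositive, and $\int\Phi$ is nonincreasing in $t$. As $\lambda\to\infty$, its values at $0$ and $\pi/2$ tend to $W(\mathcal A)W(\mathcal B)$ and $W(\mathcal A+\mathcal B)$.
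\end{proof}

Let
\[
\Omega_{N,K}=\sup_{\theta_1,\dots,\theta_K\ge0}\Big\{\E\log W\big(\operatorname{diag}(\sqrt{\theta_k})\,\bH\X^N\big)-\sigma^2\sum_k\theta_k\Big\}.
\]

\begin{proposition}[Replacement by Gaussian Users]\label{P:rep}
For every $L$ and $\delta>0$, there are an integer $n$ and a density $\bar\nu$ on $(\C^L)^n$ with the following property. Let $n$ divide $K$, and split the users into groups $\mathcal G$ of size $n$. For any map $\bH\mapsto\bX\in\X^{N\times L}$, let $p_{\mathcal G}$ be the density of the output $\by_{\mathcal G}$ of a group over one block, averaged over $\bH$. Then, uniformly over such maps,
\[
\sum_{\mathcal G}\mathrm{KL}(p_{\mathcal G}\|\bar\nu)\le L\,\Omega_{N,K}+6\delta K+o(K).
\]
\end{proposition}
\begin{proof}
Choose $\beta\ge\gamma L\log4/\delta$. There is a family of $n^{O(1)}$ matrices such that every $v$ with $\sigma^2I\preceq v\preceq(\sigma^2+\beta L)I$ satisfies $v\preceq v'\preceq(1+\frac1n)v$ for some member $v'$. Then $\nu_v^{\otimes n}\le e^L\nu_{v'}^{\otimes n}$. Let $\bar\nu$ be the average of $\nu_*^{\otimes nL}$ and the uniform mixture of the $\nu_{v'}^{\otimes n}$. For $n$ large enough,
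\begin{equation}\label{e:net}
2\nu_v^{\otimes n}\le e^{n\delta}\,\bar\nu\qquad\text{for all such }v .
\end{equation}

Put $F_{\mathcal G}=1+\min\{p_{\mathcal G}/\bar\nu,A\}$ and $\varphi_{\mathcal G}=P_{\sigma^2I}\log F_{\mathcal G}$. Then $\int F_{\mathcal G}\,d\bar\nu\le2$, and $\varphi_{\mathcal G}$ has bounded derivatives. Since $p_{\mathcal G}\le(\pi\sigma^2)^{-nL}$, we have $(\log(p_{\mathcal G}/\bar\nu))_+^2\le C_n(1+\|\by_{\mathcal G}\|^2)$. The truncation therefore costs at most $C_n'K/\log A$ in total. For a large fixed $A$,
\[
\sum_{\mathcal G}\mathrm{KL}(p_{\mathcal G}\|\bar\nu)\le\E\max_{\bX}\sum_{\mathcal G}\varphi_{\mathcal G}(\bz_{\mathcal G})+\delta K .
\]
The matrix $Q=\bX^{\mathsf T}\overline\bX/N$ takes polynomially many values. By Gaussian concentration, we may fix one of them at a cost of $O(\sqrt{K\log N})$. The expected maximum is then at most $\beta^{-1}\max_\rho\mathcal F+o(K)$ for the system with $d=L$ and $\mathcal H=\beta\sum\varphi_{\mathcal G}$.

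We now replace the groups one at a time. In the current system, fix a maximizer $\rho$, and detach the next group with the matrix path $\hat q$. By (C1) and (C3), the detached group contributes $\beta\Lambda[\varphi_{\mathcal G}]$ and does not affect the law of $(R_{12},l)$. Let $\Theta$ be given by Proposition~\ref{P:gauss} for this profile. It is deterministic and bounded. By that proposition, \eqref{e:net} and Lemma~\ref{L:user}(i),
\[
\Lambda[\varphi_{\mathcal G}]\le n\big(\Lambda^u[\ell_\Theta]-\sigma^2\tr\Theta+2\delta\big).
\]
Replace $\varphi_{\mathcal G}$ by $\sum_{k\in\mathcal G}(\ell_\Theta(u_k,\bz_k)-\sigma^2\tr\Theta)$, with new marks $u_k$ at depth $(r+1)/\beta$, and attach the group again. By Lemmas~\ref{L:sync} and \ref{L:det}, $\beta^{-1}\mathcal F(\rho)$ decreases by at most $2n\delta+Cr^{-1/2}+o(1)$. Hence so does $\beta^{-1}\max_\rho\mathcal F$. Choose $r$ with $Cr^{-1/2}\le n\delta$.

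After $K/n$ steps, every user is Gaussian with some matrix $\Theta_k$. Arguing as in \eqref{e:AW}, we get
\[
\sum_{\mathcal G}\mathrm{KL}(p_{\mathcal G}\|\bar\nu)\le\E\log W(\mathcal S)-\sigma^2\sum_k\tr\Theta_k+6\delta K+o(K),\qquad\mathcal S=\{(\Theta_k^{1/2}\bz_k)_k:\bX\in\X^{N\times L}\}.
\]
The set $\mathcal S$ is the Minkowski sum over $t\le L$ of the sets $\{((\bH\bx)_k\Theta_k^{1/2}\mathbf e_t)_k:\bx\in\X^N\}$, where $\mathbf e_t$ is a standard basis vector. The $t$-th set is isometric to $\operatorname{diag}(\sqrt{(\Theta_k)_{tt}})\,\bH\X^N$. Lemma~\ref{L:sub} completes the proof.
\end{proof}

\subsubsection{Completion of the Proof}
Theorem~\ref{T:ach} below gives the lower bound in (b) once \eqref{e:w} is known. Letting its frame length grow, it also gives
\begin{equation}\label{e:ach}
C^{\rm nc}_{N,K}\ge\Omega_{N,K}\ge K\big(w_{N,K}(\theta)-\sigma^2\theta\big).
\end{equation}

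\emph{Step 1: converse for independent fading.} We claim that, for all $\beta$ and $q$,
\begin{equation}\label{e:conv}
\limsup\frac{C^{\rm nc}_{N,K}}K\le\max_{\theta\ge0}\{V_{\beta,q}(\theta)-\sigma^2\theta\}+\frac{2\gamma}\beta S(q).
\end{equation}
Assume $S(q)<\infty$, and let $v>\sigma^2$ be given by Proposition~\ref{P:gauss}. Fix $\epsilon\in(0,1)$, and let $\nu'=(1-\epsilon)\nu_v+\epsilon\nu_*$. Given a code and a value of all the messages, let $p_k$ be the density of the output sequence of user $k$, averaged over the fading. The information that this sequence carries about the messages is at most the mean of $\mathrm{KL}(p_k\|\nu'^{\otimes T})$ over the messages. By Fano's inequality, it suffices to bound $\sum_k\mathrm{KL}(p_k\|\nu'^{\otimes T})$ for fixed messages.

Let $f(z,y)=(1-\epsilon)\nu_{\sigma^2}(y-z)/\nu_v(y)+\epsilon$ if $|z|\le A$, and $f(z,y)=1$ otherwise. Put $F_k(y)=\E\prod_tf(z_{kt},y_t)$, the mean being over the fading. Then $\int F_k\,d\nu_v^{\otimes T}=1$. Since $v>\sigma^2$, the function $f\ge\epsilon$ is bounded, with bounded derivatives in $y$. So $\varphi_k=P_{\sigma^2}\log F_k$ satisfies the hypothesis of Proposition~\ref{P:dec}, with $c_0$ independent of the code. Jensen's inequality for the law of $\bz_k$ given the output shows that
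\[
\mathrm{KL}(p_k\|\nu'^{\otimes T})\le\E\varphi_k(\bz_k)+\sum_t\E\log\frac{\nu_{\sigma^2}(y_{kt}-z_{kt})}{\nu'(y_{kt})f(z_{kt},y_{kt})}.
\]
If $|z_{kt}|\le A$, the last logarithm is at most $-2\log(1-\epsilon)$. Otherwise its mean over the noise is at most $2\log(1+\sigma^2+|z_{kt}|^2)-\log(\epsilon\sigma^2)$, which is at most $\epsilon|z_{kt}|^2$ if $A$ is large. These terms add up to $O(\epsilon KT)$. Propositions~\ref{P:dec} and \ref{P:gauss} bound $\sum_k\E\varphi_k(\bz_k)$, and letting $\epsilon\to0$ gives \eqref{e:conv}.

\emph{Step 2: proof of \eqref{e:w}.} Inequalities \eqref{e:ach} and \eqref{e:conv} hold at every noise level, and $V_{\beta,q}$ is concave and nondecreasing. Use them with the noise variance $V'_{\beta,q}(\theta)$, or with a vanishing one if $V_{\beta,q}\equiv0$. This gives $\limsup w_{N,K}(\theta)\le V_{\beta,q}(\theta)+2\gamma S(q)/\beta$. With Proposition~\ref{P:low}, we obtain \eqref{e:w}.

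\emph{Step 3: proof of (a).} We must exchange the maximum over $\theta$ and the infimum over $(\beta,q)$. The function $w$ is concave, as an infimum of concave functions. On the other hand, $W(\sqrt\theta\,\mathcal S)=(\theta/\pi)^K\int e^{-\theta\dist(\bu,\mathcal S)^2}d\bu$, so $w(\theta)-\log\theta$ is convex. Hence $w$ is differentiable on $(0,\infty)$.

Also $W(\mathcal S)=\E\exp\max_{\mathbf s\in\mathcal S}(2\re\mathbf g^{\mathsf H}\mathbf s-\|\mathbf s\|^2)$ with $\mathbf g\sim\nu_I$, and $K^{-1}\E\max_\bx\re\mathbf g^{\mathsf H}\bH\bx\to\sqrt{2\gamma/\pi}$. By Jensen's inequality and $W\le4^N$,
\begin{equation}\label{e:jen}
2\sqrt{2\gamma\theta/\pi}-(1+\sqrt\gamma)^2\theta\le w(\theta)\le\gamma\log4 .
\end{equation}
Taking $q=0$ in \eqref{e:w}, for which $S(q)=\log2$, shows that $w(0+)=0$. So the maximum in \eqref{e:C} is attained at some $\theta^*>0$, and $w'(\theta^*)=\sigma^2$.

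Take functions $h_i=V_{\beta_i,q_i}+2\gamma S(q_i)/\beta_i$ with $h_i(\theta^*)\to w(\theta^*)$. They are concave and lie above $w$, so $h_i'(\theta^*)\to\sigma^2$. Since $h_i'(\theta)\le1/\theta$, the function $h_i(\theta)-\sigma^2\theta$ is maximized in $[0,\sigma^{-2}]$. Its tangent at $\theta^*$ then shows that its maximum tends to $\overline C$. Now \eqref{e:ach} and \eqref{e:conv} prove (a).

\emph{Step 4: converse in (b).} By adding idle users, we may assume that $n$ divides $K$. Let $U_i$ consist of all the messages and the channels of the blocks before block $i$. By causality, $U_i$ is independent of the channel of block $i$, and given $U_i$ the input of that block is a function of its channel. Given $U_i$, the outputs of block $i$ are independent of the earlier outputs. By the chain rule, the information that a group receives about its messages is at most $\sum_iI(U_i;\by_{\mathcal G,i})$. Each term is at most the mean of $\mathrm{KL}(p_{\mathcal G}\|\bar\nu)$ over $U_i$. Fano's inequality, Proposition~\ref{P:rep} and \eqref{e:ach} give $C^{(L)}_{N,K}\le C^{\rm nc}_{N,K}+6\delta K+o(K)$ for every $\delta>0$. With (a), this completes the proof of Theorem~\ref{T:main}.\hfill$\square$

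\section{Optimal One-Bit Precoding}\label{S:opt}
In this section, we give the precoder that attains $\overline C$. Let $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_K)$. The BS forms a target vector $\bu\in\C^K$ and sends the one-bit signal that best approximates it:
\begin{equation}\label{e:prec}
p(\bu\mid\bH)=\frac{e^{-\dist(\bu,\Theta^{1/2}\bH\X^N)^2}}{\pi^K\,W(\Theta^{1/2}\bH\X^N)},\qquad\bx=\arg\min_{\bx'\in\X^N}\|\bu-\Theta^{1/2}\bH\bx'\| .
\end{equation}
The second rule is the familiar least-squares precoder \cite{SQUID,LSE}. The first makes the targets dependent across users, favoring those that the one-bit array can reach. This dependence is created by Marton coding \cite{Marton}. Each user decodes with a Gaussian metric.

\begin{theorem}\label{T:ach}
Let time be divided into i.i.d.\ frames of $L$ channel uses. Within a frame, let the matrices be either equal or independent, and known to the BS at the start of the frame. Then the sum rate
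\[
\E\log W(\Theta^{1/2}\bH\X^N)-\sigma^2\tr\Theta-cKL^{-1/6}
\]
is achievable, where $c$ depends only on $\sigma$ and on upper bounds for $N/K$ and $\max_k\theta_k$.
\end{theorem}
\begin{proof}
For one channel use with the law \eqref{e:prec}, let $\mathbf d=\bu-\Theta^{1/2}\bH\bx$ and
\[
\iota_k=\log\frac{\nu_1(u_k-\sqrt{\theta_k}\,y_k)}{p(u_k\mid u_1,\dots,u_{k-1},\bH)} .
\]
Then $\sum_k\iota_k=\log W+\|\mathbf d\|^2-\|\mathbf d-\Theta^{1/2}\mathbf n\|^2$, so
\begin{equation}\label{e:iota}
\sum_k\E\iota_k=\E\log W(\Theta^{1/2}\bH\X^N)-\sigma^2\tr\Theta .
\end{equation}

We also need $\sum_k\E\iota_k^2\le CK$. For every $\mathbf a\in\C^K$, we have $p(\bu+\mathbf a\mid\bH)\ge p(\bu\mid\bH)\,e^{-2\re\mathbf d^{\mathsf H}\mathbf a-\|\mathbf a\|^2}$. Integrating over $\bu$ shows that $d_k$ is sub-Gaussian, which controls the numerator of $\iota_k$. Integrating instead over $u_{k+1},\dots,u_K$ and over $\mathbf a$ in the $k$-th coordinate shows that the denominator is at most $1/\pi$. By Markov's inequality, the denominator is below $e^{-s}\nu_*(u_k)$ with probability at most $e^{-s}$. Hence $\E\iota_k^2\le C(1+\E|u_k|^2)$, and $\E\|\bu\|^2\le CK$.

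We use the conditional Poisson matching lemma \cite{LA}. A Poisson process assigns to each density $P$ a sample $U_P\sim P$. Suppose the encoder chooses $P$ independently of the process, and the decoder chooses a density $P'$ from an observation that depends on the process only through $U_P$. Then, given $P$, $U_P$ and the observation, $U_{P'}\ne U_P$ with probability at most $P(U_P)/P'(U_P)$.

In a frame, user $k$ has as input an infinite string $b_k$ of uniform bits. Let $I_k$ be the sum of $\iota_k$ over the frame, with the uses conditionally independent given the channels. Let $\mu_k$ be its conditional mean given the channels, and put $n_k=\lfloor(\mu_k-L^{2/3})_+/\log2\rfloor$. For each $k$ and each possible $n_k$, take an independent Poisson process on $\C^L\times\{0,1\}^{n_k}$. For $k=1,\dots,K$ in turn, the BS samples from the density $\prod_tp(u_{kt}\mid u_{1t},\dots,u_{k-1,t},\bH_t)$, with the label fixed to the first $n_k$ bits of $b_k$. The resulting targets have exactly the law \eqref{e:prec}, and the BS transmits accordingly.

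If user $k$ knew $n_k$, it could sample from $2^{-n_k}\prod_t\nu_1(u_{kt}-\sqrt{\theta_k}\,y_{kt})$ and read off the label. By the lemma and Chebyshev's inequality, the label is wrong with probability at most
\[
\E\big[\mathbf 1_{\{n_k>0\}}\min\{1,2^{n_k}e^{-I_k}\}\big]\le C(1+\E\iota_k^2)L^{-1/3}.
\]
Let $\Pi$ denote the Poisson processes, and $\mathsf Y_k$ the output of user $k$ in the frame. Note that $\E n_k^2\le CL^2\E\iota_k^2$ and $H(n_k)\le1+\log(1+\E n_k)$. Fano's inequality and the Cauchy--Schwarz inequality give
\[
I(b_k;\mathsf Y_k\mid\Pi)\ge I(b_k;\mathsf Y_k\mid n_k,\Pi)-H(n_k)\ge L\,\E\iota_k-C(1+\E\iota_k^2)L^{5/6}.
\]
Sum over $k$, and fix a realization of $\Pi$ that is at least as good as the average. The frames now form a memoryless channel with independent inputs $b_k$. Single-user random codes across frames achieve the rates $I(b_k;\mathsf Y_k)/L$, and \eqref{e:iota} gives the claim.
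\end{proof}

By Theorem~\ref{T:main}, the choice $\Theta=\theta^*I$ with $w'(\theta^*)=\sigma^2$ is asymptotically optimal. The noise level therefore enters the precoder \eqref{e:prec} through a single scalar, as it does for the optimal linear one-bit precoder of \cite{WMLS}.

\section{Comparison with Linear One-Bit Precoding}\label{S:comp}
In this section, we derive closed-form consequences of Theorem~\ref{T:main} and compare them with the results of \cite{WMLS}.

\begin{corollary}\label{C:cor}
For all $\gamma$ and $\sigma$,
\begin{equation}\label{e:bounds}
\frac{2\gamma/\pi}{\sigma^2+(1+\sqrt\gamma)^2}\le\overline C\le\min\Big\{\log\Big(1+\frac{2\gamma}{\pi\sigma^2}\Big),\ \gamma\log4\Big\}.
\end{equation}
For fixed $\gamma$, $\sigma^2\overline C\to2\gamma/\pi$ as $\sigma\to\infty$, and $\overline C\to\gamma\log4$ as $\sigma\to0$. For fixed $\sigma$, $\overline C=\log(1+\frac{2\gamma}{\pi\sigma^2})-O(\gamma^{-1/2})$ as $\gamma\to\infty$.
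\end{corollary}
\begin{proof}
The lower bound and the bound $\gamma\log4$ follow from \eqref{e:jen}. Next take the constant path $q=1-\chi/\beta$, for which $V_{\beta,q}(\theta)\le\log(1+\theta\chi)$. It equals $q^p$ for the constant path $p$ with $\E\tanh^2(\sqrt p\,g)=q$, where $g\sim\mathcal N(0,1)$. By Step 3 of the proof of Proposition~\ref{P:low},
\[
S(q)=\E\log2\cosh(\sqrt p\,g)-\frac{p\chi}{2\beta}\le\log2+\sqrt{\frac{2p}\pi}-\frac{p\chi}{2\beta}\le\log2+\frac\beta{\pi\chi}.
\]
Letting $\beta\to\infty$ gives $w(\theta)\le\log(1+\theta\chi)+2\gamma/(\pi\chi)$. The choice $\chi=\sigma^2+2\gamma/\pi$ proves \eqref{e:bounds}, and hence the limit as $\sigma\to\infty$.

Let $f_\bx(\bu)=\nu_I(\bu-\sqrt\theta\bH\bx)$. The Cauchy--Schwarz inequality gives $16^N=(\int\sum f_\bx)^2\le\int\max f_\bx\cdot\int(\sum\sqrt{f_\bx})^2$. If $\bx$ and $\bx'$ differ in a fraction $s$ of their signs, then $\E\int\sqrt{f_\bx f_{\bx'}}=(1+\theta s)^{-K}$. With $h$ the binary entropy, Jensen's inequality yields
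\[
w(\theta)\ge\min_{0\le s\le1}\{2\gamma(\log2-h(s))+\log(1+\theta s)\}.
\]
This tends to $\gamma\log4$ as $\theta\to\infty$, which proves the limit as $\sigma\to0$.

Finally, the support function of $\bH\X^N$ at a unit vector is a sum of $N$ independent terms, with total mean $\sqrt{2N/\pi}$. By symmetrization, the contraction principle and Gaussian concentration, it is uniformly within $C\sqrt K$ of this mean with high probability, where $C$ is absolute. So, for large $\gamma$, the convex hull of $\bH\X^N$ contains the centered ball of radius $\sqrt K(\sqrt{2\gamma/\pi}-C)$. Each point of the hull is the image of a point of the cube $\operatorname{conv}\X^N$ with at most $2K$ non-extreme real coordinates. Rounding these at random finds a point of $\bH\X^N$ within squared distance $K(1/\gamma+o(1))$. Integrating over the ball gives $w(\theta)\ge\log(e\theta(\sqrt{2\gamma/\pi}-C)^2)-\theta/\gamma$. Hence $\overline C\ge\log[(\sqrt{2\gamma/\pi}-C)^2/(\sigma^2+1/\gamma)]$.
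\end{proof}

For $\gamma>1$, the analysis in \cite{WMLS} reduces each linear one-bit precoder in its class to a scalar Gaussian channel. The rate $\overline R_{\rm lin}=\log(1+\overline{\rm SNR}_{\rm opt})$ of the best such channel satisfies
\[
\log\Big(1+\frac{\frac2\pi(\gamma-1)}{1-\frac2\pi+\sigma^2}\Big)\le\overline R_{\rm lin}\le\log\Big(1+\frac{\frac2\pi\gamma}{1-\frac2\pi+\sigma^2}\Big).
\]
Quantization appears here twice, as the power factor $2/\pi$ and as the added noise $1-2/\pi$. Corollary~\ref{C:cor} shows that the two have a different status. No coding scheme recovers the factor $2/\pi$. In particular, the one-bit matched filter, whose SNR is $\frac2\pi\gamma/(1+\sigma^2)$, is optimal to first order at low SNR. The added noise, in contrast, can be avoided:
\[
\lim_{\gamma\to\infty}\big(\overline C-\overline R_{\rm lin}\big)=\log\Big(1+\frac{1-2/\pi}{\sigma^2}\Big).
\]
This gap is $2.2$ bits per user at $\sigma^{-2}=10$ dB and $5.2$ bits per user at $20$ dB. As the noise vanishes, the capacity reaches two bits per antenna, that is, $2\gamma$ bits per user, while $\overline R_{\rm lin}$ grows only logarithmically in $\gamma$.

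\section{Conclusion}
This paper has determined the large-system sum capacity of the one-bit massive MIMO downlink with CSI at the BS. The capacity is a one-parameter maximization of the Wills functional, and it is attained by least-squares precoding of suitably dependent targets. The precoder \eqref{e:prec} involves sampling and optimization over $\X^N$, and we do not claim that it can be implemented efficiently. It remains open how close polynomial-time precoders can come to $\overline C$, and whether the converse persists when the users know the channel or the coherence length grows in proportion to the array.

\end{document}
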